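\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sll}{\mathrm{sl}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The order of critical energies]
{The order of critical energies of one-frequency Schr\"odinger operators:
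higher codimension and typical families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila proved that the critical locus of analytic one-frequency
Schr\"odinger operators has codimension at least one, and later that, for a
given frequency, a typical potential has no critical energy.  We extend both
theorems to all orders.  The order of a critical energy is the order of
vanishing of the analytic branch of the Lyapunov exponent through it.  We show
that critical energies of order at least $k$ have codimension at least $k$, and
that in a typical $m$-parameter family every critical energy of every member
has order at most $m$.  The bound $m$ is optimal for each irrational frequency.
It follows that the potentials with uncountably many critical energies have
infinite codimension, and that a typical potential has only countably many
critical energies for all irrational frequencies and all couplings at once.
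The main step is a linear independence theorem, over the field of meromorphic
functions, for the energy derivatives of the invariant splitting of the
complexified cocycle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the energies at which a one-frequency Schr\"odinger
operator passes from subcritical to supercritical behavior.  A single typical
operator has no such energy, but they cannot be avoided in families.  Our aim
is to determine how degenerate they can be when there are $m$ parameters.

\subsection{Critical energies and their order}

Let $\T=\R/\Z$ and fix $\delta>0$.  Let $\cB=C^\omega_\delta(\T,\R)$ be the
Banach space of real functions on $\T$ which extend holomorphically to
$|\Im z|<\delta$, continuously up to the boundary.  For
$\alpha\in\R\smallsetminus\Q$ and $v\in\cB$, consider
\[
(H_{\alpha,v}u)_n=u_{n+1}+u_{n-1}+v(\theta+n\alpha)u_n .
\]
Its spectrum $\Sigma_{\alpha,v}$ does not depend on the phase $\theta$.  Given
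$E\in\R$, set
\[
A(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},\qquad
A_n(z)=A(z+(n-1)\alpha)\cdots A(z),
\]
and, for $|y|<\delta$,
\[
L(y)=L(\alpha,v,E;y)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x+iy)\|\,dx .
\]
We use the following facts from \cite{A1}.
\begin{enumerate}
\item[(a)] The function $L(y)$ is even, convex and piecewise affine, with slopes
in $2\pi\Z$.  The \emph{acceleration} is $\omega=L'(0+)/2\pi$.  As functions of
$(\alpha,v,E)$ with $\alpha$ irrational, $L(y)$ is continuous
(\cite{BJ}, \cite{JKS}) and $\omega$ is upper semicontinuous.
\item[(b)] The cocycle $(\alpha,A(\cdot+iy))$ is uniformly hyperbolic if and
only if $L$ is positive and affine near $y$.  For $y=0$ this is equivalent to
$E\notin\Sigma_{\alpha,v}$.
\item[(c)] Uniform hyperbolicity is an open condition on $(\alpha,v,E,y)$, with
$\alpha$ ranging over $\R$.  Where it holds, the unstable and stable directions
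are holomorphic in $(z,v,E)$, the slope $L'(y)$ is locally constant, and $L(y)$
is $C^\infty$ in $(\alpha,v,E)$ and real analytic in $(v,E)$.
\end{enumerate}
An energy in the spectrum is \emph{supercritical} if $L(0)>0$,
\emph{subcritical} if $L(0)=\omega=0$, and \emph{critical} if $L(0)=0<\omega$.

Let $E$ be critical, with acceleration $j$.  For small $y>0$ the cocycle at
height $y$ is uniformly hyperbolic, so
\[
L_j=L(y)-2\pi jy
\]
is a smooth function near $(\alpha,v,E)$, whose germ does not depend on $y$.
It equals the Lyapunov exponent $L(0)$ at all nearby points of acceleration
$j$.

\begin{defn}
The \emph{order} of the critical energy $E$ is the order of vanishing at $E$ of
the analytic function $L_j(\alpha,v,\cdot)$.  It belongs to
$\{1,2,\dots,\infty\}$.  A critical energy of order $1$ is \emph{simple}.
\end{defn}

If the order is $k<\infty$, the Lyapunov exponent is comparable to $|E'-E|^k$
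at nearby energies $E'$ of acceleration $j$.  So $k$ is the critical exponent
of the localization length along this stratum.  Infinite order does occur: for
$v(x)=2\cos2\pi x$, every point of the spectrum is critical of infinite order.

\begin{thm}\label{codim}
Let $\alpha\in\R\smallsetminus\Q$ and $k\geq1$.  The pairs
$(v,E)\in\cB\times\R$ for which $E$ is a critical energy of $H_{\alpha,v}$ of
order at least $k$ can be covered by countably many analytic submanifolds of
codimension $k$.
\end{thm}

The case $k=1$ is the main theorem of \cite{A1}.

A critical energy of finite order is isolated among the critical energies with
the same acceleration.  Hence \emph{an operator whose critical energies all have
finite order has at most countably many of them}.

\begin{cor}\label{infinite}
Let $\alpha\in\R\smallsetminus\Q$.  The set of $v\in\cB$ for which
$H_{\alpha,v}$ has uncountably many critical energies has infinite codimension:
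for every $k$, it can be covered by countably many analytic submanifolds of
$\cB$ of codimension $k$.
\end{cor}

\subsection{Typical families}

Let $\nu$ be any Borel probability measure on $\cB$ under which the real
Fourier coefficients are independent random variables with densities.  The
uniform measure on a Hilbert cube is an example.

Avila's acriticality theorem \cite{A2} says that, for a fixed frequency, a
typical potential has no critical energy.  The exceptional set depends on the
frequency, and the conclusion cannot hold for all couplings.  Indeed, for
non-constant $v$, the top of the spectrum of $H_{\alpha,\lambda v}$ is
subcritical for small $\lambda$ and supercritical for large $\lambda$
(see \cite{A1}, \cite{SS}), and both conditions are open.  The next theorem
gives the conclusion that does hold along a whole family.

\begin{thm}\label{families}
Let $m\geq0$, and let
$s\mapsto(\alpha_s,\lambda_s,v_s)\in\R\times(\R\smallsetminus\{0\})\times\cB$ be
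a $C^1$ map on a second countable $m$-dimensional manifold $S$.  Then
$\nu$-almost every $w$ has the following property.  For every $s\in S$ with
$\alpha_s$ irrational, every critical energy of $H_{\alpha_s,v_s+\lambda_sw}$
has order at most $m$.
\end{thm}

For $m=0$ this is the acriticality theorem.  A count of dimensions based on
Theorem \ref{codim} gives only $m+1$.  The bound $m$ cannot be lowered.

\begin{thm}\label{sharp}
Let $\alpha\in\R\smallsetminus\Q$ and $m\geq1$.  There is an affine family
$v_s\in\cB$, $s\in\R^m$, such that, for every sufficiently small $w\in\cB$, some
$H_{\alpha,v_s+w}$ has a critical energy of order at least $m$.
\end{thm}

Since the frequency may be one of the parameters, we obtain an exceptional set
of potentials which does not depend on it.

\begin{cor}\label{uniform}
For $\nu$-almost every $v$, the following statements hold.
\begin{enumerate}
\item For every irrational $\alpha$, all critical energies of $H_{\alpha,v}$ are
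simple.
\item For every irrational $\alpha$ and every $\lambda\in\R$, the critical
energies of $H_{\alpha,\lambda v}$ have order at most $2$ and form an at most
countable set.
\item For every Diophantine $\alpha$ and every $\lambda\in\R$, the operator
$H_{\alpha,\lambda v}$ has no singular continuous spectrum for almost every
phase.
\end{enumerate}
\end{cor}

Part (3) combines (2) with two known theorems on Diophantine frequencies.  For
almost every phase, the spectral measures are absolutely continuous on the
subcritical energies (\cite{A3}, \cite{AJ}), and pure point on the supercritical
energies (Ge and Jitomirskaya \cite[Theorem 1.1]{GJ}).  Absence of singular
continuous spectrum for a typical operator was conjectured in \cite{A1} and
proved in \cite{A3}.  The new point in (3) is that one set of potentials serves
for all couplings and all Diophantine frequencies.  The same order of
quantifiers is considered for Cantor spectrum in \cite{C}.

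\subsection{Jets of the Lyapunov exponent}

The results above rest on three statements.  The first extends
\cite[Theorem 8]{A1}, which is its case $k=1$.

\begin{thm}\label{subm}
Let $E$ be a critical energy of $H_{\alpha,v}$, with acceleration $j$.  The
linear functionals
\[
\ell_i(w)=\frac1{i!}\,D_v\partial_E^iL_j(\alpha,v,E)\cdot w,\qquad i\geq0,
\]
are linearly independent on the space of real trigonometric polynomials.  Thus,
for every $k$, the map $v\mapsto(\partial_E^iL_j)_{0\leq i<k}$ is a submersion
at this point.
\end{thm}

To state the second, put $N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
Replacing $v$ by $v+w$ replaces $A$ by $A(1+wN)$.  For a matrix valued function
$X$, write
\[
\Theta_0X(z)=A(z)^{-1}X(z+\alpha)A(z).
\]
To a traceless matrix $W$ we attach the quadratic form
$q_W(\xi)=\det(\xi,W\xi)$.  Its symmetric matrix has determinant $\det W$.  Also
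$q_{A^{-1}WA}=q_W\circ A$ and $q_N(\xi)=\xi_1^2$.

An analytic map $W:\T\to\sll(2,\R)$ is \emph{positive} if $q_{W(x)}$ is positive
definite for every $x$.  It is a \emph{coboundary} if $W=\Theta_0Y-Y$ for some
analytic $Y:\T\to\sll(2,\R)$.  We say that $w\in\cB$ is \emph{monotonic at}
$(\alpha,v,E)$ if $wN$ is the sum of a positive map and a coboundary.  This is
an open condition on $(\alpha,v,E,w)$.

\begin{thm}\label{tangent}
In the setting of Theorem \ref{subm}, for every $k$ there is a real
trigonometric polynomial $w$, monotonic at $(\alpha,v,E)$, such that
$\ell_0(w)=\dots=\ell_{k-1}(w)=0$.
\end{thm}

The third statement is essentially contained in \cite{A2}.  We include a proof.

\begin{prop}\label{null}
Let $\alpha\in\R\smallsetminus\Q$ and $E\in\R$.  Let $t\mapsto v_t\in\cB$ be an
analytic curve such that $\partial_tv_t$ is monotonic at $(\alpha,v_t,E)$ for
every $t$.  Then, for almost every $t$, $E$ is not a critical energy of
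$H_{\alpha,v_t}$.
\end{prop}

\subsubsection{Higher codimension: proof of Theorem \ref{codim} and Corollary
\ref{infinite}}

Fix $j$, and let $(v,E)$ be critical with acceleration $j$ and order at least
$k$.  By Theorem \ref{subm}, the equations $\partial_E^iL_j=0$, $0\leq i<k$,
define an analytic submanifold of codimension $k$ near $(v,E)$.  It contains all
nearby critical points with acceleration $j$ and order at least $k$.  Since
$\cB$ is separable, countably many such neighborhoods suffice for each $j$.
This proves Theorem \ref{codim}.

An operator with uncountably many critical energies has one of infinite order.
Let $(v,E)$ be such a point, with acceleration $j$, and let $\mathcal U\times I$
be a small neighborhood of it, with $I$ an interval.  If
$(v',E')\in\mathcal U\times I$ is critical with acceleration $j$ and infinite
order, then $L_j(\alpha,v',\cdot)$ vanishes on $I$.  So $v'$ satisfies
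$\partial_E^iL_j(\alpha,v',E)=0$ for $0\leq i<k$.  These equations define a
submanifold of $\mathcal U$ of codimension $k$, and we conclude as before.\qed

\subsubsection{Typical families: proof of Theorem \ref{families} and Corollary
\ref{uniform}}

Put $k=m+1$ and fix $j\geq1$.  Let $\cK$ be the set of
$(s,E,w)\in S\times\R\times\cB$ such that $\alpha_s$ is irrational and $E$ is
critical for $H_{\alpha_s,v_s+\lambda_sw}$, with acceleration $j$ and order at
least $k$.  This is a Borel set, so the projections to $\cB$ considered below
are $\nu$-measurable.  By separability, it is enough to show that each point
$(s_0,E_0,w_0)\in\cK$ has a neighborhood in $\cK$ with $\nu$-null projection.

Near this point, $\cK$ is contained in the zero set of
\[
F(s,E,w)=\big(\partial_E^iL_j(\alpha_s,v_s+\lambda_sw,E)\big)_{0\leq i<k}.
\]
The map $F$ is $C^1$, and it is analytic in $(E,w)$ for each $s$.  Let $P$ be
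the space of real trigonometric polynomials of degree at most $D$.  By Theorems
\ref{subm} and \ref{tangent}, for large $D$ we have
$P=P'\oplus\R w_*\oplus P''$, where, at $(s_0,E_0,w_0)$,
\begin{itemize}
\item $D_wF:P'\to\R^k$ is an isomorphism,
\item $D_wF\cdot w_*=0$ and $\lambda_{s_0}w_*$ is monotonic.
\end{itemize}
Write $w=p'+tw_*+p''+w^\perp$, where $w^\perp$ contains the Fourier modes above
$D$.  By the implicit function theorem, the zero set of $F$ is locally a graph
$p'=\gamma(s,E,t,p'',w^\perp)$.  Here $\gamma$ is $C^1$, it is analytic in $t$,
and $\partial_t\gamma=0$ at the base point.  After shrinking the neighborhood,
$\lambda_s(w_*+\partial_t\gamma)$ is monotonic at every point of the graph.

Fix $w^\perp$.  By Proposition \ref{null} and Fubini's theorem, the set of
$(s,E,t,p'')$ which correspond to points of $\cK$ has zero Lebesgue measure.
These variables range over a manifold of dimension
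\[
m+1+1+(\dim P-k-1)=\dim P .
\]
So the image of this set under the $C^1$ map
$(s,E,t,p'')\mapsto\gamma+tw_*+p''$ has zero Lebesgue measure in $P$.  Under
$\nu$, the $P$-component of $w$ has a density and is independent of $w^\perp$.
Theorem \ref{families} follows.

For parts (1) and (2) of Corollary \ref{uniform}, take $v_s=0$, and take as
parameters $\alpha$ and $(\alpha,\lambda)$ respectively.  The case $\lambda=0$
is trivial.  Part (3) follows from the two theorems quoted above, because a
continuous measure gives no weight to a countable set.\qed

\subsection{Further comments}

The passage from a monotonic tangent direction to a set of measure zero is
Avila's strategy in \cite{A2}.  Lemmas \ref{indef} and \ref{schr} below are
versions of steps in his proof.  The appendix of the second part of his work
perturbs the critical almost Mathieu operator to create many phase transitions,
which is the closest precedent for Theorem \ref{sharp}.  The new ingredients
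here are Lemma \ref{chain} and Proposition \ref{indep}, which hold at every
critical energy, and their use in Lemma \ref{jetcob}.  The idea of reading
relations between derivatives in a parameter from extensions of difference
modules comes from the Galois theory of Hardouin and Singer \cite{HS}.  We use
no result of that theory.

Two natural statements are not proved here.
\begin{enumerate}
\item We obtain countably many critical energies for each member of a typical
family, and not finitely many.  Those of maximal acceleration form a compact
discrete set, so they are finite in number.  We do not exclude that critical
energies of lower acceleration accumulate on them.
\item We do not know whether, for every $v$ and $\alpha$, the operator
$H_{\alpha,\lambda v}$ is free of critical energies for almost every $\lambda$.
\end{enumerate}

\subsection{Plan of the proofs}

In Section \ref{secind} we let the cocycle act on jets, in the energy, of
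meromorphic $\sll(2,\C)$-valued functions.  At a critical energy this action has
only the obvious invariant subspaces.  Positive acceleration excludes invariant
lines, and zero Lyapunov exponent excludes a splitting between consecutive
orders.  Theorem \ref{subm} follows.  In Section \ref{sectan} the same
classification reduces Theorem \ref{tangent} to the case $k=1$, which is then
settled by complex analysis.  Section \ref{secnull} proves Proposition
\ref{null}, and the Appendix proves Theorem \ref{sharp}.

\section{Independence of the jets: proof of Theorem \ref{subm}}\label{secind}

In this section and the next, $E$ is a fixed critical energy of $H_{\alpha,v}$,
with acceleration $j\geq1$.  Choose $0<y_0<\delta$ such that $L(y)=2\pi jy$ for
$0\leq y\leq y_0$.  The cocycle is uniformly hyperbolic at all heights
$0<y<y_0$.

Let $K$ be the field of germs along $\T$ of meromorphic functions, and let
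$\sigma f(z)=f(z+\alpha)$.  The cocycle at energy $E+t$ is $A^t=A(1-tN)$.  Put
\[
\g=\sll(2,K),\qquad \g_r=\g\otimes\C[t]/(t^{r+1}),\qquad
\Theta X=(A^t)^{-1}(\sigma X)A^t .
\]
Then $\Theta$ is a bijection of $\g_r$, and $\Theta(fX)=(\sigma f)\Theta X$ for
$f\in K$.  On $\g=\g_0$ it is the map $\Theta_0$.  A $K$-subspace is
\emph{invariant} if $\Theta$ maps it into itself.

\subsection{Invariant subspaces}

\begin{lemma}\label{irred}
The only invariant subspaces of $\g$ are $0$ and $\g$.
\end{lemma}

\begin{proof}
We have $\tr(\Theta_0X\,\Theta_0Y)=\sigma\tr(XY)$, so the orthogonal complement
of an invariant plane is an invariant line.  It is therefore enough to exclude
an invariant line $KX$.  Multiplying $X$ by an element of $K$, we may assume
that $X$ is holomorphic and nowhere zero near $\T$.  Then $\Theta_0X=\mu X$,
with $\mu$ holomorphic and nowhere zero near $\T$.  Since
$\sigma\det X=\mu^2\det X$, the zero set of $\det X$ in $\T$ is invariant under
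the rotation.  So it is either empty or all of $\T$.

If $\det X\equiv0$, then $\ker X$ is a holomorphic invariant direction near
$\T$.  Otherwise, the two eigendirections of $X$ form an invariant pair.  On a
circle $\Im z=y$, with $y>0$ small, this pair consists of the unstable and
stable directions.  Indeed, any direction other than the stable one approaches
the unstable one under iteration, the reverse holds for backward iteration, and
the rotation is minimal.  So each eigendirection is single valued near $\T$.

In both cases there is a holomorphic invariant direction $\xi$ near $\T$.  Let
$U$ be a nowhere zero holomorphic vector spanning $\xi$, and write
$AU=\kappa\,\sigma U$.  The function
\[
\chi(y)=\int_\T\ln|\kappa(x+iy)|\,dx
=\int_\T\ln\frac{\|AU\|}{\|U\|}(x+iy)\,dx
\]
is affine near $0$, and $|\chi(y)|=L(y)=2\pi j|y|$.  In particular, it is not
constant.

If $\xi$ is real on $\T$, then $\chi$ is even, hence constant.  If not, the set
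of $x\in\T$ where $\xi(x)$ is real is finite and invariant, hence empty.  We may
then take $U=(f,1)$ with $\Im f\neq0$ on $\T$.  This gives $\kappa=f$, which has
winding number zero, and again $\chi$ is constant.  Both cases are
contradictory.
\end{proof}

\begin{lemma}\label{nocob}
There is no $Y\in\g$ with $Y-\Theta_0Y=N$.
\end{lemma}

\begin{proof}
Such a $Y$ would satisfy $\sum_{n<M}\Theta_0^nN=Y-\Theta_0^MY$.  Since $L(0)=0$,
we can choose $x\in\T$, not a pole of $Y$, with $\ln\|A_n(x)\|=o(n)$.  Let
$\rho_n$ be the squared norm of the first row of $A_n(x)$, and let
$S_M=\sum_{n<M}\rho_n$.  Let $I\subset\T$ be a closed interval without poles of
$Y$.

Evaluate the quadratic forms of both sides of the identity at the two basis
vectors, and add.  If $x+M\alpha\in I$, this gives $S_M\leq C\|A_M(x)\|^2$.  The
second row of $A_M$ is the first row of $A_{M-1}$, so
\[
S_{M-1}\leq S_M\leq C(\rho_M+\rho_{M-1})=C(S_{M+1}-S_{M-1}).
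\]
Thus $S_{M+1}\geq(1+C^{-1})S_{M-1}$ for a set of $M$ of positive density.  The
nondecreasing sequence $S_M$ then grows exponentially, contrary to the choice of
$x$.
\end{proof}

\begin{lemma}\label{chain}
The invariant subspaces of $\g_r$ are the spaces $t^d\g_r$, $0\leq d\leq r+1$.
\end{lemma}

\begin{proof}
It is enough to show that every invariant $V\neq0$ contains $t^r\g_r$.  We can
then pass to $\g_r/t^r\g_r=\g_{r-1}$ and use induction on $r$.

Let $d$ be maximal with $V_d=V\cap t^d\g_r\neq0$.  The coefficient of $t^d$ maps
$V_d$ injectively onto an invariant subspace of $\g$, which is $\g$ by Lemma
\ref{irred}.  If $d=r$, we are done.

Suppose that $d<r$.  The elements of $V_d$ have the form
$t^d(X+t\,\Gamma X+O(t^2))$, where $X\in\g$ is arbitrary and $\Gamma:\g\to\g$ is
$K$-linear.  Since
\[
\Theta(X_0+tX_1)=\Theta_0X_0+t\big(\Theta_0X_1+[N,\Theta_0X_0]\big)+O(t^2),
\]
the invariance of $V_d$ gives
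\begin{equation}\label{split}
\Gamma-\Theta_0\Gamma\Theta_0^{-1}=\ad_N .
\end{equation}
Let $\Tr$ be the trace of $K$-linear endomorphisms of $\g$.  The Killing form is
nondegenerate, so there is a unique $Y\in\g$ with
$\Tr(\Gamma\ad_Z)=\Tr(\ad_Y\ad_Z)$ for all $Z\in\g$.  We have
\[
\Tr(\Theta_0\Gamma\Theta_0^{-1}\ad_Z)
=\sigma\Tr(\Gamma\ad_{\Theta_0^{-1}Z})
=\sigma\Tr(\ad_Y\ad_{\Theta_0^{-1}Z})
=\Tr(\ad_{\Theta_0Y}\ad_Z).
\]
So (\ref{split}) implies $Y-\Theta_0Y=N$, which contradicts Lemma \ref{nocob}.
\end{proof}

\subsection{The jets of the invariant splitting}

For $0<\Im z<y_0$ and small $t$, let $\Pi(z,t)+\frac12$ be the projection onto
the unstable direction of $A^t$ along the stable direction.  Then $\Pi$ is
traceless, $\det\Pi=-\frac14$ and $\Theta\Pi=\Pi$.  Write
$\Pi=\sum_i\Pi_i(z)t^i$.  Each $\Pi_i$ is holomorphic on $0<\Im z<y_0$.

A $K$-linear form $\phi:\g_r\to K$ can be evaluated on
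$\Pi_0+\dots+\Pi_rt^r$.  The result, denoted by $\phi(\Pi)$, is meromorphic on
some band $0<\Im z<y$.  We write $\phi(\Pi)\in K$ if it extends meromorphically
across $\T$.

\begin{prop}\label{indep}
If $\phi:\g_r\to K$ is $K$-linear and nonzero, then $\phi(\Pi)\notin K$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the $K$-space of forms $\phi$ with $\phi(\Pi)\in K$.  Since
$\Theta\Pi=\Pi$, it is stable under $\phi\mapsto\sigma^{-1}\circ\phi\circ\Theta$.
So its annihilator in $\g_r$ is invariant, and equals some $t^d\g_r$ by Lemma
\ref{chain}.  If $d\geq1$, then $\mathcal R$ contains the three coordinates of
the constant term.  This means that $\Pi_0\in\g$, and then $K\Pi_0$ is an
invariant line, contrary to Lemma \ref{irred}.  So $d=0$ and $\mathcal R=0$.
\end{proof}

\subsection{Proof of Theorem \ref{subm}}

We write $\int f$ for $\int_\T f(x+iy)\,dx$, with $y>0$ small.  The derivative
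formula for uniformly hyperbolic cocycles \cite[Section 3.2]{A1} says that, for
small real $t$,
\[
D_vL_j(\alpha,v,E+t)\cdot w=\Re\int w\tr(\Pi N).
\]
Comparing Taylor coefficients in $t$, we get
\begin{equation}\label{grad}
\ell_i(w)=\Re\int wG_i,\qquad G_i=\tr(\Pi_iN).
\end{equation}

We use the following observation from \cite[Section 4]{A1}.  Let
$f=\sum f_ne^{2\pi inz}$ be holomorphic on $0<\Im z<y_0$.  Then
\begin{equation}\label{reflect}
\Re\int hf=0\text{ for all real trigonometric polynomials }h
\quad\Longrightarrow\quad f\in K .
\end{equation}
Indeed, the hypothesis says that $f_n=-\overline{f_{-n}}$ for all $n$, so the
series converges on $|\Im z|<y_0$.

If $\sum_{i\leq r}c_i\ell_i$ vanishes on real trigonometric polynomials, with
real $c_i$, then $\sum c_iG_i\in K$ by (\ref{grad}) and (\ref{reflect}).  By
Proposition \ref{indep}, the form $X\mapsto\sum c_i\tr(X_iN)$ is zero.  So all
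$c_i$ vanish.\qed

\section{Monotonic tangent directions: proof of Theorem \ref{tangent}}
\label{sectan}

Let $\cC\subset\cB$ be the set of monotonic $w$.  It is an open convex cone.  It
contains the constant $1$, because $N$ differs by a coboundary from the positive
map $\frac12(N+\Theta_0N)$.  Let $\cZ\subset\cB$ be the linear space of all $w$
such that $wN$ is a coboundary.  Clearly $\cC+\cZ=\cC$.

We will use that, for an analytic real function $f$ and $n\geq0$,
\begin{equation}\label{shift}
f\,\Theta_0^nN-(\sigma^{-n}f)N\quad\text{is a coboundary}.
\end{equation}
This holds because the expression equals $\Theta_0^nX-X$, with
$X=(\sigma^{-n}f)N$.

\subsection{Perturbations which are trivial to order zero}

\begin{lemma}\label{schr}
Every analytic $W:\T\to\sll(2,\R)$ is the sum of a coboundary and a map $wN$,
with $w:\T\to\R$ analytic.
\end{lemma}

\begin{proof}
The quadratic form of $\Theta_0^nN(x)$ is the square of the first row of
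$A_n(x)$, viewed as a linear form.  If $v(x+n\alpha)\neq E$, then the rows with
indices $n-1$, $n$ and $n+1$ are pairwise independent, so their squares span all
quadratic forms.  The potential is not constant, since it has a critical energy.
By compactness, there is $M$ such that $\Theta_0^nN(x)$, $0\leq n\leq M$, span
$\sll(2,\R)$ for every $x$.

The corresponding surjection $J(x):\R^{M+1}\to\sll(2,\R)$ has the analytic right
inverse $J^*(JJ^*)^{-1}$.  So $W=\sum f_n\Theta_0^nN$ with analytic real $f_n$,
and we apply (\ref{shift}).
\end{proof}

\begin{lemma}\label{jetcob}
Let $\ell=\sum_{i\leq r}c_i\ell_i$, with real $c_i$, $r\geq1$ and $c_r\neq0$.
Then $\ell$ does not vanish identically on $\cZ$.
\end{lemma}

\begin{proof}
The entries of $\Theta_0^nN$ belong to $\cB$, and $N,\Theta_0N,\Theta_0^2N$ are
independent over $K$, as we just saw.  Taking $3\times3$ minors, we find
$b_0,\dots,b_3\in\cB$, not all zero, with $\sum b_n\Theta_0^nN=0$.  Hence
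\[
Z=\sum_{n=0}^3b_n\Theta^nN=tZ_1+O(t^2)\in\g_r .
\]
We claim that $Z_1\neq0$.  Otherwise $N,\dots,\Theta^3N$ are linearly dependent
in $\g_1$.  Let $p\leq3$ be the first index for which $\Theta^pN$ lies in the
span of the preceding iterates.  This span is invariant, has dimension at most
$3$, and is not contained in $t\g_1$.  Since $\dim_K\g_1=6$, this contradicts
Lemma \ref{chain}.

For a real trigonometric polynomial $h$, put $w=\sum_n\sigma^{-n}(hb_n)$.  Then
$w\in\cZ$, by (\ref{shift}).  Since $\Theta\Pi=\Pi$, we have
$\sigma^n\tr(\Pi N)=\tr(\Pi\,\Theta^nN)$.  So (\ref{grad}) gives
\[
\ell(w)=\Re\int h\,\phi(\Pi),\qquad
\phi(X)=\sum_{i\leq r}c_i\cdot\big(\text{coefficient of $t^i$ in }\tr(XZ)\big).
\]
For $X\in\g$ we have $\phi(t^{r-1}X)=c_r\tr(XZ_1)$, so $\phi\neq0$.  By
Proposition \ref{indep} and (\ref{reflect}), $\ell(w)\neq0$ for some $h$.
\end{proof}

\subsection{Indefiniteness at order zero}

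For analytic $W:\T\to\sll(2,\R)$, let $\Lambda(W)=\Re\int\tr(\Pi_0W)$.  The
functional $\Lambda$ vanishes on coboundaries, and $\Lambda(wN)=\ell_0(w)$.

\begin{lemma}\label{indef}
$\Lambda$ takes both signs on positive maps.
\end{lemma}

\begin{proof}
For $\xi\in\R^2$, define $W_\xi$ by $W_\xi\eta=\det(\eta,\xi)\xi$.  Then
$q_{W_\xi}\geq0$ and $\tr(XW_\xi)=-q_X(\xi)$ for traceless $X$.  If $h\geq0$ is
a trigonometric polynomial, adding an arbitrarily small constant matrix makes
$hW_\xi$ positive.  So if the lemma fails, one of the two forms
$Q=\pm q_{\Pi_0}$ satisfies
\[
\Re\int hQ(\xi)\geq0\qquad\text{for all such $h$ and all }\xi\in\R^2 .
\]
We regard $Q$ as a symmetric matrix.  The functional $h\mapsto\Re\int hQ$ is
then given by a measure $\mu$ on $\T$ with values in positive semidefinite
matrices.

Write $Q=\sum Q_ne^{2\pi inz}$, and put
\[
R(z)=\sum_{n<0}\big(Q_ne^{2\pi inz}-\overline{Q_n}e^{-2\pi inz}\big).
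\]
Then $R$ is holomorphic near $\T$ and purely imaginary on $\T$.  The Fourier
coefficients of $\mu$ are $\frac12(Q_n+\overline{Q_{-n}})$, so $M=\Re(Q-R)$ is
the Poisson integral of $\mu$.  Writing $Q=Q'+iQ''$ and $z=x+iy$, we obtain
\[
Q'=M+O(y),\qquad M\geq0 .
\]
Let $\beta$ be the symmetric bilinear form with $\beta(X,X)=\det X$.  The
identity $\det Q=-\frac14$ reads
\begin{equation}\label{det}
\det Q''=\det Q'+\tfrac14,\qquad\beta(Q',Q'')=0 .
\end{equation}

Let $\epsilon>0$ be small.  Choose a closed interval $I$ which contains no atom
of $\mu$ of norm larger than $\epsilon$.  Then $y\|M(x+iy)\|\leq C\epsilon$ for
$x\in I$ and small $y$, with $C$ independent of $\epsilon$.  Therefore
\[
\det Q'\geq\det M-Cy\|M\|-Cy^2\geq-\tfrac18
\]
on a rectangle $I\times(0,y_1)$.  By (\ref{det}), $\det Q''\geq\frac18$ there,
so $Q''$ is definite, of constant sign.

It follows that, for each unit vector $\xi$, the function $f=Q(\xi)+C$ maps the
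rectangle into a quadrant.  A suitable unimodular multiple of $f^{3/2}$ has
argument in $[-3\pi/8,3\pi/8]$.  Its real part is thus a positive harmonic
function comparable to $|f|^{3/2}$.  Hence, on any compact interval $I'$
interior to $I$, the functions $Q(\cdot+iy)$ are bounded in $L^{3/2}$.  By
Fatou's theorem, they converge almost everywhere and in $L^1(I')$ as $y\to0$.
So $\mu$ is absolutely continuous on the interior of $I'$, and its density is
the boundary value of $Q'$.

At almost every point of $I'$, the boundary values satisfy $Q'\geq0$,
$\det Q''\geq\frac18$ and $\beta(Q',Q'')=0$.  A nonzero semidefinite matrix is
never $\beta$-orthogonal to a definite one.  So $Q'=0$, and $\mu$ vanishes on an
open interval.

By Schwarz reflection, $Q-R$ extends holomorphically across that interval, and
so does $\Pi_0$.  The relation $\sigma\Pi_0=A\Pi_0A^{-1}$ and minimality extend
$\Pi_0$ across all of $\T$.  This contradicts Proposition \ref{indep}.
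\end{proof}

\subsection{Proof of Theorem \ref{tangent}}

Suppose that the image of $\cC$ under $(\ell_0,\dots,\ell_{k-1})$ does not
contain $0$.  This image is convex, so some nontrivial real combination
$\ell=\sum_{i<k}c_i\ell_i$ is nonnegative on $\cC$.  Since $\cC+\cZ=\cC$, the
functional $\ell$ vanishes on $\cZ$.  By Lemma \ref{jetcob}, $\ell=c_0\ell_0$
with $c_0\neq0$.

Let $W$ be positive.  By Lemma \ref{schr}, $W$ is the sum of a coboundary and
some $wN$.  The Fourier truncations $w_n$ of $w$ converge to $w$ uniformly near
$\T$, so they belong to $\cC$ for large $n$.  Thus
$c_0\Lambda(W)=\lim c_0\ell_0(w_n)\geq0$.  This contradicts Lemma \ref{indef}.

So some $w\in\cC$ is annihilated by $\ell_0,\dots,\ell_{k-1}$.  The Fej\'er
means of $w$ converge to $w$ in $\cB$.  By Theorem \ref{subm}, we can correct
them by trigonometric polynomials tending to $0$ so that they too are
annihilated.  Since $\cC$ is open, the corrected polynomials are eventually
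monotonic.\qed

\section{Criticality along monotonic curves: proof of Proposition \ref{null}}
\label{secnull}

A cocycle $(\alpha,A)$ is \emph{$L^2$-conjugate to rotations} if there is a
measurable $B:\T\to\SL(2,\R)$, with $\|B\|\in L^2$, such that
$B(x+\alpha)^{-1}A(x)B(x)\in\SO(2,\R)$ almost everywhere.  We use the following
version of Kotani theory, due to Avila and Krikorian.

\begin{thm}[{\cite[Theorem 1.7]{AK2}}]\label{kotani}
Let $\tilde A_t\in C^0(\T,\SL(2,\R))$ be a family which is $C^{2+\epsilon}$ in
$t$.  Assume that the argument of $\tilde A_t(x)\xi$ has positive derivative in
$t$, for all $x$ and all $\xi\neq0$.  Then for almost every $t$, either
$(\alpha,\tilde A_t)$ has positive Lyapunov exponent, or it is $L^2$-conjugate
to rotations.
\end{thm}

The next lemma is a known consequence of renormalization (\cite{AK1},
\cite{AK2}, \cite{A2}).  We give a direct argument along the same lines.

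\begin{lemma}\label{l2}
Let $\alpha$ be irrational.  If the Schr\"odinger cocycle $(\alpha,A)$ is
$L^2$-conjugate to rotations, then $\omega=0$.
\end{lemma}

\begin{proof}
Let $R(x)=B(x+\alpha)^{-1}A(x)B(x)\in\SO(2,\R)$, and let $R_n$ denote its
iterates.  For small complex $h$, put
\[
d_k=v(x+k\alpha+h)-v(x+k\alpha),\qquad
N_k=R_k(x)^{-1}(B^{-1}NB)(x+k\alpha)R_k(x).
\]
Then
\begin{equation}\label{prod}
\begin{gathered}
A_n(x+h)=B(x+n\alpha)R_n(x)M_n(x,h)B(x)^{-1},\\
M_n(x,h)=(1+d_{n-1}N_{n-1})\cdots(1+d_0N_0).
\end{gathered}
\end{equation}
The averages $b_n(x)=\frac1n\sum_{k<n}\|B(x+k\alpha)\|^2$ converge almost
everywhere and in $L^1$.  For $h=\tau/n$ we have
\begin{equation}\label{dom}
0\leq\ln\|M_n\|\leq\sum_{k<n}|d_k|\,\|N_k\|\leq C|\tau|\,b_n(x).
\end{equation}

By the ergodic theorem for the skew product $(\alpha,R)$ on $\T\times\SO(2,\R)$,
the limit
\[
X(x)=\lim_{n\to\infty}\frac1n\sum_{k<n}v'(x+k\alpha)N_k\in\sll(2,\R)
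\]
exists almost everywhere.  It satisfies $X(x+\alpha)=R(x)X(x)R(x)^{-1}$.  So
$X(x)$ is almost everywhere conjugate, by a rotation, to a fixed matrix $X_*$.

For almost every $x$,
\begin{equation}\label{limit}
M_n(x,\tau/n)\to e^{\tau X(x)}\qquad\text{locally uniformly in }\tau\in\C .
\end{equation}
To see this, expand the product.  Its part of degree $p$ is an ordered $p$-fold
sum, bounded by $(C|\tau|b_n)^p/p!$.  When restricted to indices less than $un$,
this sum tends to $(u\tau X)^p/p!$, uniformly in $u\in[0,1]$.  For $p=1$ this
follows from the definition of $X$.  For larger $p$ it follows by induction and
summation by parts.

Suppose that $\omega=j>0$, and fix $T>0$.  By convexity and subadditivity,
\[
2\pi jT\leq nL(T/n)\leq\int_\T\ln\|A_n(x+iT/n)\|\,dx .
\]
By (\ref{dom}), the functions $\ln\|M_n(\cdot,iT/n)\|$ are uniformly integrable.
So (\ref{prod}) and (\ref{limit}) give
\[
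2\pi jT\leq2\int_\T\ln\|B\|\,dx+\ln\|e^{iTX_*}\| .
\]
Since $T$ is arbitrary, $X_*$ has non-real eigenvalues, that is, $\det X_*>0$.

Now take $h$ real.  Let $\vartheta_n(x)$ be the change in the argument of
$A_n(x+h)e_1$ as $h$ goes from $0$ to $T/n$.  The map $A_n$ is homotopic to a
constant, so $\int_\T\vartheta_n\,dx=0$.  Let $\vartheta_n'(x)$ be the
corresponding change for $M_n(x,h)B(x)^{-1}e_1$.  By (\ref{prod}), the two paths
differ by a fixed element of $\SL(2,\R)$, so $|\vartheta_n-\vartheta_n'|\leq\pi$.

The path $h\mapsto(d_0,\dots,d_{n-1})\in\R^n$ is homotopic, with fixed
endpoints, to the path which turns on $d_0,d_1,\dots$ one after another.  The
$k$-th step changes the argument by at most $|d_k|\,\|N_k\|$.  Thus
$|\vartheta_n'|\leq CTb_n$, and the $\vartheta_n'$ are uniformly integrable.

By (\ref{limit}), $\vartheta_n'(x)$ converges to the change in the argument of
$e^{\tau X(x)}B(x)^{-1}e_1$ over $0\leq\tau\leq T$.  This is within $\pi$ of
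$\pm T\sqrt{\det X_*}$, where the sign is that of $q_{X_*}$ and does not depend
on $x$.  Integrating, we get $T\sqrt{\det X_*}\leq2\pi$ for every $T$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
The statement is local, so we may work near $t=0$.  Let $A^{[t]}$ be the cocycle
of $v_t$ at energy $E$.  Choose an analytic $Y$ such that
$W=(\partial_tv_t)N+\Theta_0Y-Y$ is positive at $t=0$, and put
\[
\tilde A_t(x)=e^{tY(x+\alpha)}A^{[t]}(x)e^{-tY(x)} .
\]
At $t=0$ we have $\tilde A_t^{-1}\partial_t\tilde A_t=W$.  So the argument of
$\tilde A_t(x)\xi$ has derivative $q_{W(x)}(\xi)/\|\tilde A_0(x)\xi\|^2>0$.  By
compactness, Theorem \ref{kotani} applies for $t$ near $0$.  Hence, for almost
every such $t$, the cocycle $(\alpha,A^{[t]})$ has positive Lyapunov exponent or
is $L^2$-conjugate to rotations.  In the second case its acceleration is zero,
by Lemma \ref{l2}.  In neither case is $E$ critical.
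\end{proof}

\appendix

\section{Perturbations of the critical almost Mathieu operator: proof of Theorem
\ref{sharp}}

Let $v_*(x)=2\cos2\pi x$.  By the Appendix of \cite{A1}, for this potential
$L(y)=\max\{L(0),2\pi y\}$ for all real $E$ and all $y\geq0$, and $L(0)=0$ on
the spectrum.  Let $E^+(v)=\max\Sigma_{\alpha,v}$, which is a Lipschitz function
of $v$.  Then $E_*=E^+(v_*)$ is critical with acceleration $1$, and
$L_1(\alpha,v_*,\cdot)$ vanishes identically near $E_*$.

Fix $0<y_1<\delta$.  For $(v,E)$ near $(v_*,E_*)$, the slope of $L$ at $y_1$ is
$2\pi$.  So by (a),
\[
L(y)=\max\{L(0),\,2\pi y+L_1\},\qquad 0\leq y\leq y_1 .
\]
Suppose that $E\in\Sigma_{\alpha,v}$ and $L_1(\alpha,v,E)=0$.  If $L(0)>0$, then
$L$ is constant near $0$, which is impossible in the spectrum by (b).  So
$L(y)=2\pi y$, and $E$ is critical with acceleration $1$.  It is therefore
enough to find zeros of the continuous map
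\[
J(v)=\Big(\frac1{i!}\,\partial_E^iL_1\big(\alpha,v,E^+(v)\big)\Big)_{0\leq i<m}
\in\R^m .
\]

Since $L_1(\alpha,v_*,\cdot)\equiv0$ and $E^+$ is Lipschitz,
\[
J(v_*+u)=(\ell_0(u),\dots,\ell_{m-1}(u))+O(\|u\|^2),
\]
where the $\ell_i$ are taken at $(\alpha,v_*,E_*)$.  By Theorem \ref{subm},
there are trigonometric polynomials $w_1,\dots,w_m$ such that the family
$v_s=v_*+\sum s_iw_i$ satisfies $J(v_s)=s+O(|s|^2)$.  Fix a small $\rho>0$.  For
all sufficiently small $w\in\cB$, we have $|J(v_s+w)-s|<\rho$ on the ball
$|s|\leq\rho$.  By Brouwer's theorem, applied to $s\mapsto s-J(v_s+w)$, the map
$s\mapsto J(v_s+w)$ has a zero in this ball.  At such a zero, $E^+(v_s+w)$ is a
critical energy of order at least $m$.\qed

\end{document}
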